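\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\ssup}[1]{{\scriptscriptstyle(#1)}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Edge-reinforced branching random walk on a triangle]{A short proof of convergence for the edge-reinforced branching random walk on a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:}
A supercritical population of particles moves on a triangle, preferring the edges that have been crossed most often. Giambartolomei and Sidorova proved that the edge frequencies converge almost surely, and that the distribution of the particles tends to an equilibrium or to a two-cycle. We give a short proof of their theorem. Two elementary inequalities produce a Lyapunov function on the whole state space, so that the boundary needs no separate analysis. The proof also shows that the increments of the frequencies are absolutely summable.}
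\end{quote}
\vspace{2ex}

{\small {\bf AMS Subject Classification:} 60K35, 60J80.}
\vspace{2ex}

\section{Introduction}

\subsection{The model and the result}

In a linearly edge-reinforced random walk, every crossing of an edge adds one to its weight, and the walker chooses edges in proportion to their weights. Giambartolomei and Sidorova~\cite{GS} studied a version on the triangle in which the weights are shared by all members of a growing Galton--Watson population. The purpose of this paper is to give a simple proof of their main theorem.
\smallskip

Label the vertices and the edges by $1,2,3$, with edge $i$ opposite vertex $i$. Whenever $i,j,k$ appear together, they are these three labels in some order. Let $N_n^{\ssup i}$ be the number of particles at vertex $i$ and $T_n^{\ssup i}$ the weight of edge $i$ at time $n$. The initial state is deterministic, with at least one particle and with three strictly positive weights. Let $Z$ be a random variable with values in $\{1,2,\dots\}$ such that $\mu=\E(Z)>1$ and $\E(Z^2)<\infty$.
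\smallskip

Between times $n$ and $n+1$, the particles are replaced by their children, whose numbers are independent copies of $Z$. The children then jump independently: a child born at $i$ crosses edge $k$ to reach $j$ with probability $T_n^{\ssup k}/(T_n^{\ssup j}+T_n^{\ssup k})$. Finally, the weight of each edge is increased by the number of children that have just crossed it.
\smallskip

Write $\Vert\cdot\Vert$ for the $\ell_1$-norm. The edge frequencies and the distribution of the particles,
\begin{align*}
\Theta_n=\frac{T_n}{\Vert T_n\Vert}
\qquad\text{and}\qquad
\pi_n=\frac{N_n}{\Vert N_n\Vert},
\end{align*}
lie in the simplex $\Sigma=\{p\in[0,1]^3:\Vert p\Vert=1\}$. Let $\partial\Sigma$ be its boundary and $V$ the set of its three vertices. Since the weights are positive, $\Theta_n\notin\partial\Sigma$ for all $n$. With $\one=(1,1,1)$, put
\begin{align*}
q_{[p]}=\tfrac12(\one-p),\qquad p\in\Sigma.
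\end{align*}
For $p\in\partial\Sigma$ define a vector $e_{-1}(p)$ of norm one as follows, where $x,y,z\in(0,1)$:
\begin{align*}
e_{-1}(x,y,0)&=\tfrac12(y,x,-1), & e_{-1}(1,0,0)&=\tfrac12(0,1,-1),\\
e_{-1}(x,0,z)&=\tfrac12(z,-1,x), & e_{-1}(0,1,0)&=\tfrac12(-1,0,1),\\
e_{-1}(0,y,z)&=\tfrac12(-1,z,y), & e_{-1}(0,0,1)&=\tfrac12(1,-1,0).
\end{align*}
A sequence \emph{approaches the two-cycle} $\{a,b\}$ if its even terms converge to one of $a,b$ and its odd terms converge to the other.
\smallskip

The following statement is Theorem~1 of~\cite{GS}, together with Lemma~1.1 of that paper, which asserts the existence of $\ell$.

\begin{theorem}
\label{th_conv}
Almost surely, the limits $\Theta=\lim\Theta_n$ and $\ell=\lim\Vert\pi_n-q_{[\Theta_n]}\Vert$ exist, and one of the following holds:
\begin{enumerate}
\item $\Theta\in\Sigma\setminus\partial\Sigma$, $\ell=0$ and $(\Theta_n,\pi_n)\to(\Theta,q_{[\Theta]})$;
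\item $\Theta\in\partial\Sigma\setminus V$, $\ell=0$ and $(\Theta_n,\pi_n)\to(\Theta,q_{[\Theta]})$;
\item $\Theta\in\partial\Sigma\setminus V$, $\ell>0$ and $(\Theta_n,\pi_n)$ approaches $\{(\Theta,q_{[\Theta]}\pm\ell e_{-1}(\Theta))\}$;
\item $\Theta\in V$, $\ell=0$ and $(\Theta_n,\pi_n)\to(\Theta,q_{[\Theta]})$;
\item $\Theta\in V$, $\ell>0$ and $(\Theta_n,\pi_n)$ approaches $\{(\Theta,q_{[\Theta]}\pm\ell e_{-1}(\Theta))\}$.
\end{enumerate}
\end{theorem}

Our proof gives slightly more: in all five scenarios, $\sum_n\Vert\Theta_{n+1}-\Theta_n\Vert<\infty$ almost surely. It is also shown in~\cite{GS} that scenarios (1) and (3) have positive probability and that all weights grow faster than any polynomial. We neither use nor reprove those results.

\subsection{Related work and motivation}

Edge reinforcement goes back to Coppersmith and Diaconis~\cite{CD}; see~\cite{Pem} for a survey. The triangle, being the shortest odd cycle, was the test case for localisation of strongly reinforced walks~\cite{Lim}. The branching model on the triangle is studied in the thesis~\cite{Giam} and in~\cite{GS}. More recently, Schapira~\cite{Sch} considered a different combination of branching and reinforcement, with vertex weights on $\mathbb Z$ and a critical tree.
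\smallskip

We know of no proof of Theorem~\ref{th_conv} subsequent to~\cite{GS}. The argument there first sorts the orbits by their behaviour relative to $\partial\Sigma$. For orbits approaching a side of $\Sigma$, it locates a suitable limit point, expands the dynamics in a moving basis of eigenvectors, and traps the orbit near that point by two different inductions, one for $\ell>0$ and one for $\ell=0$. This occupies Sections~5--7 of~\cite{GS} and uses exponential bounds on the noise. We replace all of it by one inequality, Proposition~\ref{p_w}, and we only need the noise to be summable.
\smallskip

Several ingredients are taken from~\cite{GS}, and are proved again here. These are the view of the process as a perturbed dynamical system, the vector $v_n$ defined below and its recursion, the trace and determinant of the transition matrix, and the $\ell_1$-contraction of that matrix on vectors with zero sum. We derive the contraction by Doeblin's classical minorisation argument. Lemma~6.2 of~\cite{GS} shows that the increments of the frequencies contract along unperturbed orbits lying in $\partial\Sigma$, and Proposition~\ref{p_w} can be seen as a global version of that fact. What is new is this proposition and the use of the Cayley--Hamilton identity to control its error term.

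\subsection{Heuristics and an overview of the paper}

For $p=(x,y,z)\in\Sigma\setminus V$ let
\begin{align*}
M_p=\begin{pmatrix}
0 & \frac{z}{x+z} & \frac{y}{x+y}\\[2pt]
\frac{z}{y+z} & 0 & \frac{x}{x+y}\\[2pt]
\frac{y}{y+z} & \frac{x}{x+z} & 0
\end{pmatrix},
\qquad\text{that is,}\qquad
M_p^{\ssup{ji}}=\frac{p^{\ssup k}}{1-p^{\ssup i}}.
\end{align*}
Its columns sum to one, so it does not increase the norm, and $M_pq_{[p]}=q_{[p]}$. We abbreviate $M_n=M_{\Theta_n}$. Thus $M_n^{\ssup{ji}}$ is the probability of a jump from $i$ to $j$ between times $n$ and $n+1$. With $I$ the identity matrix, define
\begin{align}
\label{vw}
v_n=\pi_n-q_{[\Theta_n]}
\qquad\text{and}\qquad
w_n=(M_n+I)v_n=\pi_n+M_n\pi_n-(\one-\Theta_n).
\end{align}
Both vectors lie in the plane $\mathcal L$ of vectors whose coordinates sum to zero.
\smallskip

Up to noise, the increment $\Theta_{n+1}-\Theta_n$ is a bounded multiple of $w_n$, so our goal is to show that $\sum\Vert w_n\Vert<\infty$. The distance $\Vert v_n\Vert$ from the equilibrium cannot achieve this alone, because on the boundary it may stay constant while the frequencies move. What it does control is $M_nw_n$. The rest of $w_n$ turns out to be damped by the reinforcement. More precisely, for some $\kappa<1$ and up to summable errors,
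\begin{align*}
\Vert v_{n+1}\Vert\le\Vert v_n\Vert-\tfrac14\Vert M_nw_n\Vert
\qquad\text{and}\qquad
\Vert w_{n+1}\Vert\le\kappa\Vert w_n\Vert+3\Vert M_nw_n\Vert.
\end{align*}
Hence $12\Vert v_n\Vert+\Vert w_n\Vert$ loses at least $(1-\kappa)\Vert w_n\Vert$ at each step.
\smallskip

Section~\ref{s_noise} deals with the noise and contains all the probability in the paper. The two inequalities are proved in Sections~\ref{s_v} and~\ref{s_w}, and Theorem~\ref{th_conv} is deduced in Section~\ref{s_main}.

\section{The dynamics and its random perturbations}
\label{s_noise}

Here we derive the recursions for $\pi_n$ and $\Theta_n$ and bound their error terms. For $n\ge1$ let $\rho_n=\Vert N_n\Vert/\Vert T_n\Vert$. Since $\Vert T_n\Vert=\Vert T_{n-1}\Vert+\Vert N_n\Vert$, we have $\rho_n\in(0,1)$.
\smallskip

The total population $\Vert N_n\Vert$ is a Galton--Watson process that cannot die out. We use one classical fact~\cite[Chapter~I, \S6]{AN}: if the offspring distribution has mean $\mu>1$ and finite variance, then the size of generation $n$ divided by $\mu^n$ converges almost surely to a finite limit, which is almost surely positive on survival. Thus
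\begin{align}
\label{gw}
\mu^{-n}\Vert N_n\Vert\to W\in(0,\infty)\qquad\text{almost surely.}
\end{align}

\begin{prop}
\label{p_split}
There are random vectors $R_{n+1}$ and $S_{n+1}$ such that, for all $n\ge0$,
\begin{align}
\label{it_pi}
\pi_{n+1}&=M_n\pi_n+R_{n+1},\\
\label{it_th}
\Theta_{n+1}-\Theta_n&=-\rho_{n+1}(w_n-S_{n+1}),
\end{align}
and the errors $\e_n=\Vert R_{n+1}\Vert+\Vert S_{n+1}\Vert$ are almost surely summable. Moreover,
\begin{align*}
\kappa=\sup_{n\ge1}\max\{\rho_n,1-\rho_n\}<1\qquad\text{almost surely.}
\end{align*}
\end{prop}

\begin{proof}
For $i\ne j$, let $X_n^{\ssup{ji}}$ be the number of children jumping from $i$ to $j$ between times $n$ and $n+1$. Its conditional mean given the history up to time $n$ is $Y_n^{\ssup{ji}}=\mu M_n^{\ssup{ji}}N_n^{\ssup i}$. As vectors in $\R^6$, these satisfy $\Vert X_n\Vert=\Vert N_{n+1}\Vert$ and $\Vert Y_n\Vert=\mu\Vert N_n\Vert$. Setting $\Delta_n=X_n/\Vert X_n\Vert-Y_n/\Vert Y_n\Vert$, we have
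\begin{align*}
\frac{X_n^{\ssup{ji}}}{\Vert N_{n+1}\Vert}=M_n^{\ssup{ji}}\pi_n^{\ssup i}+\Delta_n^{\ssup{ji}}.
\end{align*}
Summing over $i\ne j$ gives~\eqref{it_pi} with $R_{n+1}^{\ssup j}=\sum_{i\ne j}\Delta_n^{\ssup{ji}}$. Summing instead over the two directions of edge $k$ gives
\begin{align*}
\frac{T_{n+1}^{\ssup k}-T_n^{\ssup k}}{\Vert N_{n+1}\Vert}
=M_n^{\ssup{ji}}\pi_n^{\ssup i}+M_n^{\ssup{ij}}\pi_n^{\ssup j}+S_{n+1}^{\ssup k}
=1-\pi_n^{\ssup k}-(M_n\pi_n)^{\ssup k}+S_{n+1}^{\ssup k},
\end{align*}
where $S_{n+1}^{\ssup k}=\Delta_n^{\ssup{ji}}+\Delta_n^{\ssup{ij}}$. Therefore
\begin{align*}
\Theta_{n+1}=(1-\rho_{n+1})\Theta_n+\rho_{n+1}(\one-\pi_n-M_n\pi_n+S_{n+1}),
\end{align*}
which is~\eqref{it_th} by~\eqref{vw}.
\smallskip

Given the history up to time $n$, the variable $X_n^{\ssup{ji}}$ is a sum of $N_n^{\ssup i}$ independent terms, each of variance at most $\E(Z^2)$. By the Cauchy--Schwarz inequality,
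\begin{align*}
\E\big|X_n^{\ssup{ji}}-Y_n^{\ssup{ji}}\big|\le\big(\E(Z^2)\Vert N_0\Vert\mu^n\big)^{1/2}.
\end{align*}
So $\sum_n\mu^{-n}\Vert X_n-Y_n\Vert$ has finite mean and is almost surely finite. The triangle inequality gives $\e_n\le2\Vert\Delta_n\Vert\le4\Vert X_n-Y_n\Vert/\Vert N_{n+1}\Vert$, and $\sum\e_n<\infty$ follows from~\eqref{gw}.
\smallskip

Finally, $\Vert T_n\Vert=\Vert T_0\Vert+\sum_{m=1}^n\Vert N_m\Vert$, so~\eqref{gw} yields $\rho_n\to1-\mu^{-1}\in(0,1)$. Hence $\kappa<1$.
\end{proof}

From now on we fix an outcome for which $\sum\e_n<\infty$ and $\kappa<1$. The symbol $O(\e_n)$ denotes a number or a vector whose norm is at most an absolute constant times $\e_n$.

\section{Distance from the equilibrium}
\label{s_v}

In this section we show that $\Vert M_nw_n\Vert$ is controlled by the decrease of $\Vert v_n\Vert$. The link between the two is the determinant of $M_n$.

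\begin{lemma}
\label{l_det}
Let $p=(x,y,z)\in\Sigma\setminus\partial\Sigma$, $M=M_p$ and $D=\det M$. Then $D>0$ and, for all $v\in\mathcal L$,
\begin{align*}
M(M+I)v=-Dv
\qquad\text{and}\qquad
\Vert Mv\Vert\le\Big(1-\frac D2\Big)\Vert v\Vert.
\end{align*}
\end{lemma}

\begin{proof}
The matrix $M$ has trace zero, preserves $\mathcal L$ and fixes $q_{[p]}\notin\mathcal L$. Its restriction to $\mathcal L$ therefore has trace $-1$ and determinant $D$. The identity is the Cayley--Hamilton theorem for this restriction.
\smallskip

Next, $D$ is the sum of the two equal products
\begin{align*}
M^{\ssup{12}}M^{\ssup{23}}M^{\ssup{31}}=M^{\ssup{13}}M^{\ssup{32}}M^{\ssup{21}}=\frac{xyz}{(x+y)(y+z)(x+z)}>0.
\end{align*}
Each off-diagonal entry of $M$ occurs in one of them, and so is at least $D/2$. Subtracting $D/2$ from these six entries leaves a non-negative matrix $K$ with column sums $1-D$. For $v\in\mathcal L$ we have $Mv=Kv-\frac D2v$, whence $\Vert Mv\Vert\le(1-D)\Vert v\Vert+\frac D2\Vert v\Vert$.
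\end{proof}

\begin{prop}
\label{p_v}
For all $n\ge0$,
\begin{align*}
\Vert v_{n+1}\Vert\le\Vert v_n\Vert-\tfrac14\Vert M_nw_n\Vert+O(\e_n).
\end{align*}
\end{prop}

\begin{proof}
Write $r=\rho_{n+1}$. We have $v_{n+1}=\pi_{n+1}-q_{[\Theta_n]}+\frac12(\Theta_{n+1}-\Theta_n)$. Since $M_n$ fixes $q_{[\Theta_n]}$, the recursions~\eqref{it_pi} and~\eqref{it_th} give
\begin{align}
\label{it_v}
v_{n+1}=M_nv_n-\frac r2w_n+O(\e_n)=\Big(1-\frac r2\Big)M_nv_n-\frac r2v_n+O(\e_n).
\end{align}
The two parts of Lemma~\ref{l_det} together show that $\Vert M_nv_n\Vert\le\Vert v_n\Vert-\frac12\Vert M_nw_n\Vert$. Take norms in~\eqref{it_v} and use $1-\frac r2\ge\frac12$.
\end{proof}

\section{Contraction of the increments}
\label{s_w}

We now turn to $w_n$. The map $p\mapsto M_p$ is singular at the vertices of $\Sigma$, but the singularity disappears when column $i$ is multiplied by $1-p^{\ssup i}$. The next lemma makes this quantitative; it is essential that $\Vert\delta\Vert$ appears with coefficient one inside the brackets.

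\begin{lemma}
\label{l_diff}
Let $p,\hat p\in\Sigma\setminus V$ and $\delta=\hat p-p$. If $h\in\R^3$ satisfies $|h^{\ssup i}|\le c\,(1-\hat p^{\ssup i})$ for all $i$, then
\begin{align*}
\Vert(M_{\hat p}-M_p)h\Vert\le c\,\big(\Vert\delta\Vert+2\Vert M_p\delta\Vert\big).
\end{align*}
\end{lemma}

\begin{proof}
By the definition of $M_p$, and since $M_p^{\ssup{ik}}+M_p^{\ssup{jk}}=1$,
\begin{align*}
(1-\hat p^{\ssup i})\big(M_{\hat p}^{\ssup{ji}}-M_p^{\ssup{ji}}\big)
=\delta^{\ssup k}+M_p^{\ssup{ji}}\delta^{\ssup i}
=M_p^{\ssup{ik}}\delta^{\ssup k}+(M_p\delta)^{\ssup j}.
\end{align*}
Take absolute values and sum over the six orderings $(i,j,k)$. The terms $M_p^{\ssup{ik}}|\delta^{\ssup k}|$ add up to $\Vert\delta\Vert$, and the terms $|(M_p\delta)^{\ssup j}|$ add up to $2\Vert M_p\delta\Vert$.
\end{proof}

\begin{prop}
\label{p_w}
For all $n\ge0$,
\begin{align*}
\Vert w_{n+1}\Vert\le\kappa\Vert w_n\Vert+3\Vert M_nw_n\Vert+O(\e_n).
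\end{align*}
\end{prop}

\begin{proof}
Write $r=\rho_{n+1}$ and $h=\one-\Theta_{n+1}-\pi_{n+1}$. As $M_{n+1}$ fixes $\one-\Theta_{n+1}$, the definition~\eqref{vw} gives $w_{n+1}=\pi_{n+1}-M_{n+1}h$. On the other hand, by~\eqref{it_pi}, \eqref{it_th} and~\eqref{vw},
\begin{align*}
h=\one-\Theta_n+rw_n-M_n\pi_n+O(\e_n)=\pi_n-(1-r)w_n+O(\e_n),
\end{align*}
so that $M_nh=\pi_{n+1}-(1-r)M_nw_n+O(\e_n)$. Hence
\begin{align}
\label{it_w}
w_{n+1}=(1-r)M_nw_n-(M_{n+1}-M_n)h+O(\e_n).
\end{align}

Every particle at vertex $i$ at time $n+1$ has just crossed edge $j$ or edge $k$. Thus $N_{n+1}^{\ssup i}\le T_{n+1}^{\ssup j}+T_{n+1}^{\ssup k}$, that is, $r\pi_{n+1}^{\ssup i}\le1-\Theta_{n+1}^{\ssup i}$. It follows that
\begin{align*}
\frac{rh^{\ssup i}}{1-\Theta_{n+1}^{\ssup i}}=r-\frac{r\pi_{n+1}^{\ssup i}}{1-\Theta_{n+1}^{\ssup i}}\in[r-1,r]\subset[-\kappa,\kappa].
\end{align*}
So Lemma~\ref{l_diff} applies to $p=\Theta_n$ and $\hat p=\Theta_{n+1}$ with $c=\kappa/r$. By~\eqref{it_th} we have $\delta=-r(w_n-S_{n+1})$, so the factor $r$ cancels and
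\begin{align*}
\Vert(M_{n+1}-M_n)h\Vert\le\kappa\big(\Vert w_n\Vert+2\Vert M_nw_n\Vert\big)+O(\e_n).
\end{align*}
Insert this into~\eqref{it_w} and use $1-r+2\kappa\le3$.
\end{proof}

\section{Convergence}
\label{s_main}

It remains to add the two inequalities and to identify the limit.

\begin{proof}[Proof of Theorem~\ref{th_conv}]
Let $L_n=12\Vert v_n\Vert+\Vert w_n\Vert$. By Propositions~\ref{p_v} and~\ref{p_w},
\begin{align*}
(1-\kappa)\Vert w_n\Vert\le L_n-L_{n+1}+O(\e_n).
\end{align*}
Since $L_n\ge0$, $\kappa<1$ and $\sum\e_n<\infty$, summing over $n$ gives $\sum\Vert w_n\Vert<\infty$.
\smallskip

By~\eqref{it_th} we obtain $\sum\Vert\Theta_{n+1}-\Theta_n\Vert<\infty$, so $\Theta_n$ converges to some $\Theta\in\Sigma$. By~\eqref{it_v},
\begin{align*}
v_{n+1}+v_n=\Big(1-\frac{\rho_{n+1}}2\Big)w_n+O(\e_n)
\end{align*}
is also absolutely summable, so $(-1)^nv_n$ converges to some $u\in\mathcal L$. Therefore $\ell=\Vert u\Vert$ exists, and
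\begin{align}
\label{lim}
\pi_{2n}\to q_{[\Theta]}+u,\qquad\pi_{2n+1}\to q_{[\Theta]}-u.
\end{align}
If $\Theta\notin V$, then $M_n\to M_\Theta$, and $w_n\to0$ implies $(M_\Theta+I)u=0$. We read off $u$ according to the position of $\Theta$.
\smallskip

(a) If $\Theta\notin\partial\Sigma$, then $u=0$ by the identity in Lemma~\ref{l_det}. This is scenario (1).
\smallskip

(b) If $\Theta\in\partial\Sigma\setminus V$, we may assume by symmetry that $\Theta=(x,y,0)$. The first two rows of $(M_\Theta+I)u=0$ say that $u^{\ssup1}=-yu^{\ssup3}$ and $u^{\ssup2}=-xu^{\ssup3}$. Hence $u=\pm\ell e_{-1}(\Theta)$, and~\eqref{lim} gives scenario (2) if $\ell=0$ and scenario (3) if $\ell>0$.
\smallskip

(c) If $\Theta\in V$, then $\Theta^{\ssup i}=1$ and $q_{[\Theta]}^{\ssup i}=0$ for some $i$. Both limits in~\eqref{lim} have non-negative coordinates, so $u^{\ssup i}=0$. As $u\in\mathcal L$, this again means $u=\pm\ell e_{-1}(\Theta)$, and we are in scenario (4) if $\ell=0$ and in scenario (5) if $\ell>0$.
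\end{proof}

\end{document}
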